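\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}

\numberwithin{equation}{section}

\begin{document}

\title{{\bf\huge How much a small hole\\ costs in a flute\\}
{\Large\bf A short proof of the one-dimensional limit\\ for a pierced tube}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joly proved that the resonances of a tube of width $\eps$, with a side hole of
width $\delta\eps^2$, converge to those of an interval carrying a point
interaction. We give a short proof of this theorem. The energy of a function
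in the tube splits exactly into the energy of its cross-sectional mean and the
energy of a remainder. The remainder has to cancel the mean on the hole, and
this costs the capacity of the hole. The Min-Max Principle then gives the
result, with no passage to the limit in the eigenfunctions.
\end{abstract}


\section{Introduction and main result}

This note gives a new proof of the main theorem of \cite{Joly}. Apart from the
Min-Max Principle, it relies only on the classical inequalities of Poincar\'e
and Sobolev.

\vspace{3mm}

{\noindent\bf The flute with an open hole.}\\
In the simplest acoustic model, the squared frequencies of a flute are the
eigenvalues of the Laplacian in a thin tube, with Dirichlet conditions on the
openings and Neumann conditions on the wall. A tube of width $\eps$ carries
energies of order $\eps^2$, while a hole of width $r$ has a capacity of order
$r$. The critical width of a hole is therefore $\eps^2$. Such a hole does not
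cut the tube, but it remains visible in the limit as a Dirac potential.

\vspace{3mm}

{\noindent\bf Earlier work.}\\
To our knowledge, the only proof of this fact is the one of \cite{Joly}, which
adapts a method of Casado-D\'\i az, Luna-Laynez and Murat \cite{CLM}. It
extracts weak limits of the eigenfunctions at the scale of the tube and at the
scale of the hole, matches them, and passes to the limit in the equation.
Point interactions have since been derived for other thin geometries, with
resolvent estimates, by Cardone and Khrabustovskyi \cite{CK} (a window in a
transverse wall) and by Khrabustovskyi and Post \cite{KP} (a room and a
passage attached to a strip).

Our tools are classical. Comparing eigenvalues by transverse averaging and the
Min-Max Principle is the method used for thin networks in \cite{KZ}, \cite{RS}
and \cite{EP}. The role of capacity for small Dirichlet holes is known from
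\cite{RT} and \cite{Mazya}. In particular, Proposition \ref{prop-cap} below is
a variant, with an asymptotically exact constant, of Maz'ya's inequality on a
cube \cite[Section 14.1.2]{Mazya}, and its proof uses the usual logarithmic
cut-off. From \cite{Joly} we keep the rescaling of the hole, the use of the
scale-invariant inequality \eqref{eq-SP}, and the idea of inserting a rescaled
potential in the trial functions. Our contribution is to apply the capacity
inequality to \emph{the function minus its cross-sectional mean}, which makes
the matching of the two scales unnecessary.

\vspace{3mm}

{\noindent\bf Notations and main result.}\\
Fix $a\in(0,1)$ and $\delta>0$, and let $0<\eps<\min(a,1-a,1/(2\delta))$. All
functions are real, and boundary values are traces. We set $p=(a,0,0)$ and
$$\Omega_\eps=(0,1)\times(-\eps,0)\times(-\tfrac\eps2,\tfrac\eps2)~,\qquad
S=(-\tfrac12,\tfrac12)\times\{0\}\times(-\tfrac12,\tfrac12)~.$$
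The tube $\Omega_\eps$ has three openings:\\
- the mouth $(0,\eps)\times\{0\}\times(-\eps/2,\eps/2)$,\\
- the end $\{1\}\times(-\eps,0)\times(-\eps/2,\eps/2)$,\\
- the hole $p+\delta\eps^2S$.\\
Let $H^1_0(\Omega_\eps)$ consist of the functions of $H^1(\Omega_\eps)$ which
vanish on these openings. The form $\int_{\Omega_\eps}|\grad u|^2$ on this
space defines the positive Laplacian $\Delta_\eps$, with Dirichlet conditions
on the openings and Neumann conditions elsewhere.

Let $K=\{x\in\RR^3,~x_2<0\}$, and let $\Ac$ be the set of functions of
$H^1(K)$ which have bounded support and equal $1$ on $S$. The capacity of $S$
in $K$ is
\begin{equation}\label{def-alpha}
\alpha=\inf_{\phi\in\Ac}\int_K|\grad\phi|^2~.
\end{equation}
In \cite{Joly}, $\alpha$ is introduced as the energy of a harmonic function
$\zeta$. Proposition \ref{prop-zeta} checks that the two constants are equal.
The limit operator is $Af=-f''$, with domain
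$$D(A)=\{f\in H^2((0,a)\cup(a,1))\cap H^1_0(0,1)~|~
f'(a^+)-f'(a^-)=\alpha\delta f(a)\}~.$$
An integration by parts shows that $A$ is associated with the restriction to
$H^1_0(0,1)$ of the form
$$Q(f)=\int_0^1|f'|^2+\alpha\delta f(a)^2~,\qquad f\in H^1(0,1)~.$$
We write $(\lambda^k_\eps)_{k\geq1}$ and $(\lambda^k)_{k\geq1}$ for the
eigenvalues of $\Delta_\eps$ and $A$, in nondecreasing order and repeated
according to multiplicity.

\begin{theorem}[Joly \cite{Joly}]\label{th}
For every $k\in\NN^*$, we have
$\displaystyle\lim_{\eps\to0}\lambda^k_\eps=\lambda^k$.
\end{theorem}

We denote by $\|\cdot\|$ the norm of $L^2(0,1)$ and we set
$\|u\|_\eps^2=\eps^{-2}\int_{\Omega_\eps}|u|^2$, so that the two norms agree
on functions of $x_1$. The Min-Max Principle (see \cite{Davies}) reads
$$\lambda^k_\eps=\min_V~\max_{u\in V\setminus\{0\}}
\frac{\|\grad u\|_\eps^2}{\|u\|_\eps^2}~,\qquad
\lambda^k=\min_V~\max_{f\in V\setminus\{0\}}\frac{Q(f)}{\|f\|^2}~,$$
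where $V$ runs over the $k$-dimensional subspaces of $H^1_0(\Omega_\eps)$ and
of $H^1_0(0,1)$ respectively.

Section \ref{discuss} explains the argument and Section \ref{zoom} contains
the capacity inequality. Theorem \ref{th} is the conjunction of Proposition
\ref{prop-low} and Corollary \ref{coro-up}, proved in Sections \ref{low} and
\ref{up}.


\section{Discussion}\label{discuss}

Write a function of $H^1_0(\Omega_\eps)$ as $u(x)=g(x_1)+v(x)$, where $g$ is
the mean of $u$ over the cross-sections. Then
$$\|\grad u\|_\eps^2=\|g'\|^2+\|\grad v\|_\eps^2~.$$
The two terms on the right account for the two terms of $Q(g)$. Indeed, $v$
has mean zero on the cube of side $\eps$ under the hole, and $v=-g$ on the
hole. We shall see that this forces $\|\grad v\|_\eps^2$ to be at least
$\alpha\delta g(a)^2$, up to a small error. Let us add a few comments.
\begin{itemize}
\item The splitting is orthogonal on the whole tube. Hence we never cut the
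tube into pieces, and there are no interface values to compare.
\item The lower bound on $\lambda^k_\eps$ comes from inequalities valid for
all functions of finite energy. It uses no subsequence, no weak convergence on
growing domains and no structure theorem for homogeneous Sobolev spaces.
\item The function $\zeta$ plays no role in the convergence, where only the
infimum \eqref{def-alpha} is used. Section \ref{sec-zeta} is there to compare
our notations with those of \cite{Joly}.
\item The lower bound \eqref{eq-final} is explicit and holds for all $k$ at
once. Its logarithmic error comes from the cut-off, and we do not claim that
it is sharp.
\end{itemize}


\section{Near the hole: a capacity inequality}\label{zoom}

\subsection{The inequality}

Set $R=1/(2\delta\eps)>1$ and $K_\eps=(-R,R)\times(-2R,0)\times(-R,R)$. The
map $y\mapsto p+\delta\eps^2y$ sends $S$ onto the hole and $K_\eps$ onto the
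cube $\Omega_\eps\cap\{|x_1-a|<\eps/2\}$. If $w\in H^1(K_\eps)$ has mean zero,
the Sobolev-Poincar\'e inequality (see \cite{Mazya}) gives
\begin{equation}\label{eq-SP}
\|w\|_{L^6(K_\eps)}\leq C_0\|\grad w\|_{L^2(K_\eps)}~.
\end{equation}
By scaling, $C_0$ is the constant of the unit cube.

\begin{prop}\label{prop-cap}
There are numbers $\tau_\eps\to0$ with the following property. If
$w\in H^1(K_\eps)$ has mean zero and $|w|\geq m\geq0$ on $S$, then
$$\sqrt\alpha\;m\leq(1+\tau_\eps)\|\grad w\|_{L^2(K_\eps)}~.$$
\end{prop}
\begin{proof}
Let $\eta_\eps(y)$ equal $1$ for $|y|\leq1$, $1-\ln|y|/\ln R$ for
$1\leq|y|\leq R$, and $0$ for $|y|\geq R$. This Lipschitz function equals $1$
on $S$, vanishes on $K\setminus K_\eps$, and satisfies
$$\int_K|\grad\eta_\eps|^3=\frac{2\pi}{(\ln R)^3}\int_1^R\frac{dr}r
=\frac{2\pi}{(\ln R)^2}~.$$
Set $\tau_\eps=C_0(2\pi)^{1/3}(\ln R)^{-2/3}$. H\"older's inequality and
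\eqref{eq-SP} give, for every $w$ of mean zero,
\begin{equation}\label{eq-cut}
\|w\grad\eta_\eps\|_{L^2(K_\eps)}\leq
\|w\|_{L^6(K_\eps)}\|\grad\eta_\eps\|_{L^3(K)}\leq
\tau_\eps\|\grad w\|_{L^2(K_\eps)}~.
\end{equation}
We may assume $m>0$. The function $\min(|\eta_\eps w|/m,1)$, extended by zero,
belongs to $\Ac$. Therefore
$\sqrt\alpha\,m\leq\|\grad(\eta_\eps w)\|_{L^2(K_\eps)}$, and we conclude by
\eqref{eq-cut} and $0\leq\eta_\eps\leq1$.
\end{proof}

\subsection{The constant $\alpha$}\label{sec-zeta}

Let $\Ac_0$ be the space of functions of $H^1(K)$ which have bounded support
and vanish on $S$. The constant of \cite{Joly} is the energy of the function
$\zeta$ below.\footnote{In \cite{Joly} the test functions are smooth on
$\overline K$. This makes no difference, because such functions are dense in
$\Ac_0$. Indeed, after a small dilation, $\varphi\in\Ac_0$ vanishes on $tS$
for some $t>1$. Take $\chi\in\Cc^\infty_c(\RR^3)$ equal to $1$ near
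$\overline S$, whose support meets $\partial K$ only inside $tS$. Then
$\chi\varphi$ vanishes on $\partial K$, so it is a limit of functions of
$\Cc^\infty_c(K)$. The rest $(1-\chi)\varphi$ vanishes near $\overline S$ and
can be mollified after an even reflection.}

\begin{prop}\label{prop-zeta}
There is exactly one $\zeta\in H^1_{loc}(\overline K)$ with
$\grad\zeta\in L^2(K)$ which vanishes on $S$, whose mean over $K_\eps$ tends
to $1$ as $\eps\to0$, and which satisfies
$\int_K\grad\zeta\cdot\grad\varphi=0$ for all $\varphi\in\Ac_0$. Moreover,
$\int_K|\grad\zeta|^2=\alpha>0$.
\end{prop}
\begin{proof}
Let $(\phi_n)$ be a minimizing sequence in \eqref{def-alpha}. As $\Ac$ is
convex, the parallelogram law shows that $(\grad\phi_n)$ is Cauchy in
$L^2(K)$. By the Sobolev inequality
$\|\phi\|_{L^6(K)}\leq C\|\grad\phi\|_{L^2(K)}$, valid for bounded supports,
$\phi_n$ converges in $L^6(K)$ to some $h$. We have $h=1$ on $S$ and
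$\int_K|\grad h|^2=\alpha$, and $\alpha>0$ since $h\in L^6(K)$ is not zero.
For $\varphi\in\Ac_0$ and $t\in\RR$, we have $\phi_n+t\varphi\in\Ac$, hence
$\int_K|\grad h+t\grad\varphi|^2\geq\alpha$, and so
$\int_K\grad h\cdot\grad\varphi=0$. The mean of $|h|$ over $K_\eps$ is at most
$|K_\eps|^{-1/6}\|h\|_{L^6(K)}\to0$. Thus $\zeta=1-h$ is a solution, of energy
$\alpha$.

Let $z$ be the difference of two solutions, let $m_\eps\to0$ be its mean over
$K_\eps$, and fix $\phi\in\Ac$. The functions
$\eta_\eps(z-m_\eps)+m_\eps\phi$ belong to $\Ac_0$. By \eqref{eq-cut} and
dominated convergence, their gradients tend to $\grad z$ in $L^2(K)$. Testing
with them gives $\int_K|\grad z|^2=0$, so $z=0$.
\end{proof}


\section{Lower-semicontinuity: trial functions}\label{low}

As in \cite{Joly}, semicontinuity refers to the spectrum as a set.

\begin{prop}\label{prop-low}
For every $k\in\NN^*$, we have
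$\displaystyle\limsup_{\eps\to0}\lambda^k_\eps\leq\lambda^k$.
\end{prop}
\begin{proof}
Fix $\theta>0$. Since $\Cc^\infty_c(0,1)$ is dense in $H^1_0(0,1)$, it
contains a $k$-dimensional subspace $V$ on which
$Q(f)\leq(1+\theta)\lambda^k\|f\|^2$. Choose $\phi\in\Ac$ with
$\int_K|\grad\phi|^2\leq(1+\theta)\alpha$. By truncation, we may assume
$0\leq\phi\leq1$. For $f\in V$, set
$$\phi_\eps(x)=\phi\Big(\frac{x-p}{\delta\eps^2}\Big)~,\qquad
I_\eps f(x)=f(x_1)\big(1-\phi_\eps(x)\big)~.$$
For small $\eps$, we have $I_\eps V\subset H^1_0(\Omega_\eps)$ and
$\|\grad\phi_\eps\|_\eps^2=\delta\int_K|\grad\phi|^2$.

The function $\phi_\eps$ is supported in a half-ball $N_\eps$ of centre $p$
and radius $O(\eps^2)$. Outside $N_\eps$, we have $I_\eps f=f(x_1)$. Inside
$N_\eps$, whose volume is $O(\eps^6)$, the function $I_\eps f$ is bounded and
$$\grad I_\eps f=-\big(f(a)+O(\eps^2)\big)\grad\phi_\eps+O(1)~.$$
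Consequently, $\|I_\eps f\|_\eps^2\to\|f\|^2$ and
$$\|\grad I_\eps f\|_\eps^2\longrightarrow
\|f'\|^2+\delta f(a)^2\int_K|\grad\phi|^2\leq(1+\theta)Q(f)~.$$
These are limits of quadratic forms on a finite-dimensional space, so they are
uniform on its unit sphere. Hence $I_\eps V$ has dimension $k$ for small
$\eps$, and the Min-Max Principle gives
$\limsup\lambda^k_\eps\leq(1+\theta)^2\lambda^k$. It remains to let
$\theta\to0$.
\end{proof}


\section{Upper-semicontinuity: averaging over the sections}\label{up}

For $u\in H^1_0(\Omega_\eps)$, let $g(t)$ be the mean of $u$ over the section
$\{x_1=t\}$. Then $g\in H^1(0,1)$, $g(1)=0$, and $g'$ is the mean of
$\partial_1u$ over the sections. We define a linear map
$P_\eps:H^1_0(\Omega_\eps)\to H^1_0(0,1)$ by
$$P_\eps u(t)=g(t)-g(0)(1-t)~.$$

\begin{prop}\label{prop-up}
There are numbers $\rho_\eps\to0$ such that, for all $u\in H^1_0(\Omega_\eps)$
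with $\|\grad u\|_\eps=1$,
$$Q(P_\eps u)^{1/2}\leq1+\rho_\eps\qquad\text{and}\qquad
\|P_\eps u\|\geq\|u\|_\eps-3\sqrt\eps~.$$
\end{prop}
\begin{proof}
\underline{The splitting:} set $v(x)=u(x)-g(x_1)$. Both $v$ and $\partial_1v$
have mean zero on almost every section. Therefore
\begin{equation}\label{eq-split}
\|g'\|^2+\|\grad v\|_\eps^2=1~,
\end{equation}
and in particular $|g(s)-g(t)|\leq|s-t|^{1/2}$. Poincar\'e's inequality on the
sections, which are squares of side $\eps$, gives
$\|v\|_\eps\leq\eps\|\grad v\|_\eps\leq\eps$. Thus
$\|g\|\geq\|u\|_\eps-\eps$.

\vspace{2mm}
\noindent\underline{The hole:} let $m$ be the minimum of $|g(t)|$ for
$|t-a|\leq\delta\eps^2/2$, so that $|g(a)|\leq m+\sqrt\delta\,\eps$. The
function $w(y)=v(p+\delta\eps^2y)$ has mean zero on $K_\eps$, and
$$\int_{K_\eps}|\grad w|^2\leq\frac1{\delta\eps^2}\int_{\Omega_\eps}|\grad v|^2
=\frac1\delta\|\grad v\|_\eps^2~.$$
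Since $v=-g(x_1)$ on the hole, we have $|w|\geq m$ on $S$. Proposition
\ref{prop-cap} yields $\sqrt{\alpha\delta}\,m\leq(1+\tau_\eps)\|\grad v\|_\eps$,
whence
$$\sqrt{\alpha\delta}\,|g(a)|\leq
\|\grad v\|_\eps+\tau_\eps+\delta\sqrt\alpha\,\eps~.$$
By \eqref{eq-split} and the triangle inequality in $\RR^2$, we get
$Q(g)^{1/2}\leq1+\tau_\eps+\delta\sqrt\alpha\,\eps$.

\vspace{2mm}
\noindent\underline{The mouth:} for $x_1<\eps$, the function $u$ vanishes at
$x_2=0$. Poincar\'e's inequality in the variable $x_2$ gives
$$\int_0^\eps g^2\leq\frac1{\eps^2}\int_{\Omega_\eps\cap\{x_1<\eps\}}u^2
\leq\int_{\Omega_\eps}|\partial_2u|^2\leq\eps^2~.$$
Hence $|g(t)|\leq\sqrt\eps$ for some $t\in[0,\eps]$, and so
$|g(0)|\leq2\sqrt\eps$. It follows that $\|P_\eps u-g\|\leq2\sqrt\eps$ and
$Q(P_\eps u-g)\leq4(1+\alpha\delta)\eps$. The triangle inequality now gives
both estimates, with
$\rho_\eps=\tau_\eps+\delta\sqrt\alpha\,\eps+2\sqrt{(1+\alpha\delta)\eps}$.
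\end{proof}

The following corollary completes the proof of Theorem \ref{th}.

\begin{coro}\label{coro-up}
For every $k\in\NN^*$, we have
\begin{equation}\label{eq-final}
\frac1{\sqrt{\lambda^k_\eps}}\leq\frac{1+\rho_\eps}{\sqrt{\lambda^k}}
+3\sqrt\eps~.
\end{equation}
In particular, $\displaystyle\liminf_{\eps\to0}\lambda^k_\eps\geq\lambda^k$.
\end{coro}
\begin{proof}
Set $\sigma=(\lambda^k_\eps)^{-1/2}-3\sqrt\eps$. If $\sigma\leq0$, there is
nothing to prove. Otherwise, let $V$ be the span of the first $k$
eigenfunctions of $\Delta_\eps$. Every $u\in V$ with $\|\grad u\|_\eps=1$
satisfies $\|u\|_\eps\geq(\lambda^k_\eps)^{-1/2}$. By Proposition
\ref{prop-up}, it also satisfies $\|P_\eps u\|\geq\sigma$ and
$Q(P_\eps u)\leq(1+\rho_\eps)^2$. Hence $P_\eps V$ has dimension $k$, and the
Min-Max Principle gives $\lambda^k\leq(1+\rho_\eps)^2/\sigma^2$, which is
\eqref{eq-final}.
\end{proof}


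\end{document}
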